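\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Uniformly bounded bases on $S^2$]{On uniformly bounded bases in spaces of spherical harmonics on $S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct explicit uniformly bounded orthonormal bases in the sum of any two spaces of spherical harmonics on $S^2$ whose degrees differ by two, and in every spectral window containing at least four degrees. For a single degree we construct a basis which is uniformly bounded away from one great circle.
\end{abstract}
\maketitle

\section{Introduction}

The starting point of this Note is Bourgain's work \cite{B1}, \cite{B2}. It provides the homogeneous holomorphic polynomials on the spheres of $\mathbb C^2$ and $\mathbb C^3$ with orthonormal bases bounded independently of the degree. That question is now settled in every dimension \cite{GFR}, \cite{WZZ}. So is its real counterpart, for spherical harmonics on $S^d$ with $d\ge3$ (\cite{HWZZ}, see also \cite{U}). What remains is the ordinary sphere. Let $H_n$ be the space of spherical harmonics of degree $n$ on $S^2$, with the $L^2$ norm of the normalized surface measure.

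\medskip
\noindent{\bf Problem 1.}
{\sl Is there a constant $C$ such that every $H_n$ has an orthonormal basis bounded by $C$ in $L^\infty(S^2)$?}\hfill$\square$

\medskip
\noindent{\bf Problem 2.}
{\sl How short can a window of degrees $[a,b]$ be, if $H_a\oplus H_{a+1}\oplus\cdots\oplus H_b$ is to have such a basis?}\hfill$\square$

\medskip
In Problem 1 it is not even known whether each $H_n$ contains one normalized function bounded by $C$. Random bases give the bound $C\sqrt{\log n}$ (see \cite{V}, \cite{BL}). For the full window $[0,n]$, Marzo and Ortega-Cerd\`a \cite{MO} found bounded orthonormal systems of relative size $1-\varepsilon$, and complete bases were obtained recently in \cite{U}. We know of no earlier result for windows of bounded length. We show that two degrees are enough.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for all $N\ge0$ and $k\ge2$, the space
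$$H_N\oplus H_{N+2}\oplus\cdots\oplus H_{N+2(k-1)}$$
has an orthonormal basis of real functions bounded by $C$.
\end{theorem}

Three consequences are immediate.
\begin{itemize}
\item[(i)] Every window of at least four consecutive degrees has a uniformly bounded orthonormal basis. (Separate the even and the odd degrees.)
\item[(ii)] For every $k\ge2$, the homogeneous polynomials $P$ of a given degree on $\mathbb R^3$ with $\Delta^kP=0$ have a uniformly bounded orthonormal basis on $S^2$. Problem 1 is the case $k=1$.
\item[(iii)] $L^2(S^2)$ has a uniformly bounded orthonormal basis in which each element is a sum of at most two spherical harmonics, of degrees differing by two.
\end{itemize}

One cannot lower the number four in (i) without finding bounded spherical harmonics. Indeed, suppose that $H_{n-1}\oplus H_n\oplus H_{n+1}$ has an orthonormal basis $(f_j)$ bounded by $C$. The functions $\frac12(f_j(x)+(-1)^nf_j(-x))$ lie in $H_n$ and are bounded by $C$, and their squared norms have mean $1/3$. The same remark applies to shorter windows.

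We do not solve Problem 1. Our method gives its local version.

\begin{theorem}\label{local}
There is an absolute constant $C$ such that every $H_n$ has an orthonormal basis of real functions satisfying
$$|f(x)|\le C|x_3|^{-1/2}\qquad(x\in S^2).$$
\end{theorem}

In particular, $S^2$ has an orthonormal basis of Laplace eigenfunctions which is uniformly bounded on every compact set disjoint from the equator.

Here is the idea, in geometric terms that the proofs do not use. A wave carried by a one-parameter family of great circles is large on the caustic of the family. Within a single $H_n$, its amplitude is constant along each great circle. With two degrees the amplitude can vary, and we make it vanish on the caustic. The classical inequality $|P_{n+1}-P_{n-1}|\le Cn^{-1/2}$ for Legendre polynomials \cite[\S7.33]{Sz} is the simplest instance of this cancellation. Amplitudes vanishing on one caustic span only part of the space. We therefore use two families, chosen so that the two parts are orthogonal complements.

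As in \cite{B1}, \cite{B2}, a discrete Fourier transform with suitable phases produces bounded functions, and Olevskii's absorption scheme \cite{Ol} removes the exceptional ones.

Throughout, $A\lesssim B$ means $A\le CB$ with an absolute constant, and $A\asymp B$ means $A\lesssim B\lesssim A$.

\section{Bases bounded in the mean}

Olevskii's scheme shows that a bound on average is sufficient. We include the argument in the form needed here.

\begin{proposition}\label{absorb}
Let $f_1,\dots,f_d$ be real orthonormal functions with $\sum_j\|f_j\|_\infty^2\le Kd$. Then their span has a real orthonormal basis bounded by $6\sqrt K$.
\end{proposition}

\begin{proof}
Call $f_j$ good if $\|f_j\|_\infty^2\le2K$. At least $d/2$ of the functions are good. For each remaining function $f$, let $s\ge1$ be the largest integer with $2^s-1\le\|f\|_\infty^2/2K$. The numbers $2^s-1$ add up to at most $d/2$. So we can assign to each such $f$ its own good functions $g_1,\dots,g_{2^s-1}$.

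Let $h_0,\dots,h_{2^s-1}$ be the orthonormal Haar basis of $\mathbb R^{2^s}$, with $h_0\equiv2^{-s/2}$. Replace $f,g_1,\dots,g_{2^s-1}$ by
$$h_0(i)f+\sum_{r\ge1}h_r(i)g_r,\qquad 1\le i\le2^s.$$
This is an orthogonal transformation. For fixed $i$, the nonzero numbers $|h_r(i)|$ with $r\ge1$ are $2^{-1/2},2^{-1},\dots,2^{-s/2}$. The new functions are therefore bounded by $2\sqrt K+(1+\sqrt2)\sqrt{2K}<6\sqrt K$.
\end{proof}

\section{Construction of the bases}

\subsection*{Notation}
We use the height $t=x_3$ and the longitude $\phi$ as coordinates. For $0\le m\le n$ put
$$y_{n,m}(t)=y_{n,-m}(t)=\Big((2n+1)\frac{(n-m)!}{(n+m)!}\Big)^{1/2}(1-t^2)^{m/2}P_n^{(m)}(t).$$
The functions $y_{n,m}(t)e^{im\phi}$, $|m|\le n$, form the standard orthonormal basis of $H_n$. We have $y_{n,m}(-t)=(-1)^{n-m}y_{n,m}(t)$ and
\begin{equation}\label{add}
\sum_{|m|\le n}y_{n,m}(t)^2=2n+1.
\end{equation}
By \eqref{add}, bounded degrees cause no difficulty, and we assume $n\ge10$.

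Let $D=(1-t^2)\frac d{dt}$ and $a_{n,m}=\big(\frac{n^2-m^2}{4n^2-1}\big)^{1/2}$. The classical recurrences read
\begin{align}
t\,y_{n,m}&=a_{n+1,m}\,y_{n+1,m}+a_{n,m}\,y_{n-1,m},\label{rec1}\\
Dy_{n,m}&=-n\,a_{n+1,m}\,y_{n+1,m}+(n+1)\,a_{n,m}\,y_{n-1,m}.\label{rec2}
\end{align}
For $0\le m\le n$ set
$$\nu=\sqrt{n(n+1)},\qquad b=b_m=\sqrt{1-m^2/\nu^2},\qquad \ell=n+1-m.$$
Then $\nu b^2\asymp\ell\ge1$. The function $y=y_{n,m}$ solves Legendre's equation
\begin{equation}\label{ode}
D^2y+qy=0,\qquad q(t)=\nu^2(1-t^2)-m^2=\nu^2(b^2-t^2).
\end{equation}

We need its data at the equator. If $n-m$ is even, then $y'(0)=0$ and
$$y(0)^2=(2n+1)\,g\big(\tfrac{n-m}2\big)\,g\big(\tfrac{n+m}2\big),\qquad g(j)=4^{-j}\binom{2j}j.$$
If $n-m$ is odd, then $y(0)=0$ and $y'(0)=\sqrt{(n-m)(n+m+1)}\,y_{n,m+1}(0)$. With $c_0=2/\sqrt\pi$ and $\epsilon_m=(-1)^{\lfloor(n-m)/2\rfloor}$, Stirling's formula gives
\begin{equation}\label{equator}
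\begin{aligned}
y(0)&=\epsilon_m\,b^{-1/2}\big(c_0+O(1/\ell)\big)&&(n-m\text{ even}),\\
Dy(0)&=\epsilon_m\,\nu b^{1/2}\big(c_0+O(1/\ell)\big)&&(n-m\text{ odd}).
\end{aligned}
\end{equation}

The energy $E=(Dy)^2+qy^2$ satisfies $E'=-2\nu^2ty^2$ and $E(1)=0$. It is therefore positive and decreasing on $[0,1)$. Moreover $Dy(1)=0$, and at an interior maximum of $|Dy|$ we have $qy=0$ by \eqref{ode}. Hence
\begin{equation}\label{energy}
\sup_{[t_1,1]}(Dy)^2\le E(t_1)\qquad\text{for }0\le t_1\le b.
\end{equation}
Taking $t_1=0$ and using \eqref{equator}, we get
\begin{equation}\label{Dy}
\|Dy_{n,m}\|_\infty\lesssim n\,b^{1/2}.
\end{equation}

\subsection*{The main estimate}
For $\kappa\ge0$ define the odd function
$$\psi(\mu)=\kappa\int_0^\mu\artanh(|s|/\nu)\,ds,\qquad|\mu|<\nu.$$
We consider three pairs consisting of a polynomial $p$ and a number $\kappa$:
\begin{equation}\label{cases}
\begin{aligned}
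&\text{(A)}\quad p(s)=2s,&&\kappa=0;\\
&\text{(B)}\quad p(s)=4s^2-1,&&\kappa=1/\sqrt3;\\
&\text{(C)}\quad p(s)=1,&&\kappa=0.
\end{aligned}
\end{equation}
What matters in (A) and (B) is that
\begin{equation}\label{vanish}
p\big(\kappa/\sqrt{1+\kappa^2}\big)=0.
\end{equation}
This is the vanishing of the amplitude on the caustic.

\begin{lemma}\label{sum}
Let $J\subset\{0,\dots,n\}$ be an arithmetic progression of difference $2$, and let
$$S=\sum_{m\in J}p(t/b_m)\,y_{n,m}(t)\,e^{i(\psi(m)+m\phi)}.$$
For all $t$ and $\phi$, we have $|S|\lesssim\sqrt n$ in cases {\rm(A)} and {\rm(B)}, and $|S|\lesssim\sqrt{n/|t|}$ in case {\rm(C)}.
\end{lemma}

The lemma is proved in Section 4. We first deduce the theorems from it.

\begin{proof}[Proof of Theorem \ref{main}]
Every $k\ge2$ is a sum of twos and threes, so it suffices to treat $k=2$ and $k=3$. Let
$$V=\bigoplus_{j\in\Lambda}H_{n+j},\qquad \Lambda=\{-1,1\}\ \text{ or }\ \Lambda=\{-2,0,2\}.$$
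We use the pair (A) when $k=2$ and the pair (B) when $k=3$. For $|m|\le n-2$ put
$$s_m=k^{-1/2}\sum_{j\in\Lambda}y_{n+j,m}.$$
Decompose $V$ orthogonally as $X\oplus Y\oplus Z$, where
\begin{itemize}
\item $X$ is spanned by the functions $s_me^{im\phi}$ with $|m|\le n-2$;
\item $Y$ is spanned by the functions $\sum_{j\in\Lambda}\alpha_jy_{n+j,m}e^{im\phi}$ with $\sum\alpha_j=0$ and $|m|\le n-2$;
\item $Z$ is spanned by the standard basis functions of $V$ with $|m|\ge n-1$.
\end{itemize}
Since $\dim V\asymp n$, Proposition \ref{absorb} reduces our task to finding real orthonormal bases of $X$, $Y$, $Z$ with $\sum\|f\|_\infty^2\lesssim n$. For $Z$ this follows from \eqref{add}, because $\dim Z=O(1)$.

Let $0\le m\le n-2$. For $|n'-n|\le2$, the numbers $n'^2-m^2$ and $\nu^2-m^2\asymp n\ell$ differ by $O(n)$. Thus
$$a_{n',m}=\tfrac12b\,\big(1+O(1/\ell)\big).$$
Let $\rho_m$ denote any linear combination of the $y_{n+j,m}$, $j\in\Lambda$, with coefficients $O(1/\ell)$. Applying \eqref{rec1} once if $k=2$ and twice if $k=3$, we obtain
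\begin{equation}\label{sm}
\sqrt k\,s_m=p(t/b)\,y_{n,m}+\rho_m.
\end{equation}
If $n'\pm1\in n+\Lambda$, then \eqref{rec2} gives
\begin{equation}\label{dm}
y_{n'+1,m}-y_{n'-1,m}=-\frac2{nb}\,Dy_{n',m}+\rho_m.
\end{equation}

\medskip
\noindent\emph{The space $Y$.} For $k=2$ take the function $(y_{n+1,m}-y_{n-1,m})/\sqrt2$. For $k=3$ take the two functions
$$\frac{y_{n+2,m}-y_{n-2,m}}{\sqrt2},\qquad\frac{y_{n+2,m}-2y_{n,m}+y_{n-2,m}}{\sqrt6}.$$
Multiply them by $\sqrt2\cos m\phi$ and $\sqrt2\sin m\phi$, or by $1$ if $m=0$. This gives a real orthonormal basis of $Y$.

Each profile is a bounded combination of the differences \eqref{dm}. The parameter $b$ of $y_{n',m}$ is comparable to that of $y_{n,m}$. So by \eqref{Dy} and \eqref{add}, the basis functions of order $m$ satisfy
$$\|f\|_\infty^2\lesssim\frac1b+\frac n{\ell^2}\lesssim\sqrt{\frac n\ell}+\frac n{\ell^2}.$$
The sum over $\ell\le n+1$ is $O(n)$.

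\medskip
\noindent\emph{The space $X$.} Let $I$ be the set of even integers, or the set of odd integers, in $[-n+2,n-2]$, and let $L=|I|\asymp n$. Define
\begin{equation}\label{basis}
u_r=\frac1{\sqrt L}\sum_{m\in I}e^{i\psi(m)}\,s_m(t)\,e^{im(\phi-\pi r/L)},\qquad0\le r<L.
\end{equation}
Since $I$ is a progression of length $L$ and difference $2$, these functions form an orthonormal basis of the span of the $s_me^{im\phi}$, $m\in I$. They are real because $\psi$ is odd. The two choices of $I$ together give a basis of $X$.

The terms of \eqref{basis} with $m<0$ are the conjugates of those with $m>0$, so it is enough to bound sums over progressions of nonnegative $m$. Insert \eqref{sm}. By the Cauchy--Schwarz inequality and \eqref{add},
$$\sum_m|\rho_m(t)|\lesssim\Big(\sum_\ell\ell^{-2}\Big)^{1/2}\sqrt n\lesssim\sqrt n.$$
The main terms are bounded by Lemma \ref{sum}. Hence $\|u_r\|_\infty\lesssim1$, which completes the proof.
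\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $I$ be the set of even integers, or the set of odd integers, in $[-n,n]$, and let $L=|I|$. The functions
$$\frac1{\sqrt L}\sum_{m\in I}y_{n,m}(t)\,e^{im(\phi-\pi r/L)},\qquad0\le r<L,$$
for the two choices of $I$, form a real orthonormal basis of $H_n$. Case (C) of Lemma \ref{sum} gives the bound.
\end{proof}

\section{Estimation of the sums}

We need the size and oscillation of $y=y_{n,m}$, uniformly in $m$. Estimates of this kind are classical (see \cite{O}). We derive them from \eqref{ode}.

\begin{lemma}\label{wkb}
Let $0\le m\le n$.
\begin{itemize}
\item[(i)] For $0\le t<b$ put
$$Q=\sqrt{q(t)},\qquad\Theta=\int_0^t\frac{\sqrt{q(\tau)}}{1-\tau^2}\,d\tau,\qquad R=\frac1{bQ}+\frac{m^2t}{Q^3}.$$
If $R\lesssim1$ and $n-m$ is even, then
$$y(t)=\epsilon_m\sqrt{\nu/Q}\,\big(c_0\cos\Theta+O(R+1/\ell)\big).$$
For odd $n-m$ the same holds with $\sin\Theta$ in place of $\cos\Theta$.
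\item[(ii)] If $m\ge1$, then $\|y\|_\infty\lesssim\sqrt\nu\,(m^2b)^{-1/6}$.
\item[(iii)] If $b\le t<1$, then $|y(t)|\le|y(b)|\exp\big(-|q(t)|^{3/2}/(3m^2t)\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Regard $w=q^{1/4}y$ as a function of $\Theta$. It satisfies
$$w_{\Theta\Theta}+w=\Psi w,\qquad\Psi=-q^{-3/4}D^2(q^{-1/4}).$$
We have $|Dq|=2\nu^2t(1-t^2)$, $|D^2q|\le4\nu^2(1-t^2)$ and $\nu^2(1-t^2)=q+m^2$. Therefore
\begin{equation}\label{err}
\begin{aligned}
\int_0^\Theta|\Psi|\,d\Theta&\lesssim\int_0^t\big(\nu^2q^{-3/2}+\nu^2m^2\tau^2q^{-5/2}\big)\,d\tau\\
&=\frac t{b^2Q}+\frac{m^2t^3}{3b^2Q^3}\le R.
\end{aligned}
\end{equation}
Since $q'(0)=0$, the initial values $(w,w_\Theta)$ are, by \eqref{equator}, the vector $(1,0)$ or $(0,1)$ multiplied by $\epsilon_m\sqrt\nu\,(c_0+O(1/\ell))$. Variation of constants and Gronwall's inequality prove (i). They also give $|w|+|w_\Theta|\lesssim\sqrt\nu$ whenever $R\lesssim1$.

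(iii) On $(b,1)$ we have $q<0<E$, so $|Dy|>\sqrt{|q|}\,|y|$. Thus $y$ is monotone there, and it tends to $0$ at $t=1$. It follows that $D\log|y|\le-\sqrt{|q|}$. Since $1-\tau^2\le m^2/\nu^2$ for $\tau\ge b$,
$$\int_b^t\frac{\sqrt{|q|}}{1-\tau^2}\,d\tau\ge\frac1{2m^2t}\int_b^t\sqrt{|q|}\;2\nu^2\tau\,d\tau=\frac{|q(t)|^{3/2}}{3m^2t}.$$

(ii) Let $\lambda=(m^2b)^{1/3}$. Since $\nu^3b^2\ge\nu n\ge m^2$, we have $\lambda\le\nu b$. So $q(t_1)=\lambda^2$ for some $t_1\in[0,b)$. Also $b\lambda=(mb^2)^{2/3}\gtrsim1$. Hence $R\lesssim1$ on $[0,t_1]$, and $|y|\lesssim\sqrt{\nu/\lambda}$ there.

At $t_1$ we have $|Dq|\le2b(\lambda^2+m^2)\le4\lambda^3$. From
$$Dy=q^{1/4}w_\Theta-\tfrac14q^{-5/4}(Dq)\,w$$
we get $E(t_1)\lesssim\nu\lambda$. By \eqref{energy}, $|Dy|\lesssim\sqrt{\nu\lambda}$ on $[t_1,1]$. Since
$$\int_{t_1}^b\frac{d\tau}{1-\tau^2}\le\frac{\nu^2(b-t_1)}{m^2}\le\frac{\nu^2(b^2-t_1^2)}{m^2b}=\frac1\lambda,$$
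the bound $|y|\lesssim\sqrt{\nu/\lambda}$ persists on $[t_1,b]$. It extends to $[b,1]$ by (iii), and to negative $t$ by parity.
\end{proof}

We also use two standard estimates (\cite[Theorems 2.1 and 2.2]{GK}). Let $F$ be a real $C^2$ function on an interval $I$, and let $m$ run over the points of a progression of difference $2$ in $I$. Then
\begin{align}
\Big|\sum e^{iF(m)}\Big|&\lesssim\frac1\Delta&&\text{if $F'$ is monotone and }\dist(F',\pi\mathbb Z)\ge\Delta,\label{KL}\\
\Big|\sum e^{iF(m)}\Big|&\lesssim\frac1{\sqrt\Gamma}&&\text{if }|F''|\asymp\Gamma\lesssim1\text{ and }|I|\,\Gamma\lesssim1.\label{vdC}
\end{align}
By partial summation, inserting a weight multiplies these bounds by its supremum plus its total variation.

\begin{proof}[Proof of Lemma \ref{sum}]
By parity and continuity we may assume $0<t<1$. Put
$$M=\nu\sqrt{1-t^2},\qquad h=1+(Mt^2)^{1/3}.$$
Then $q(t)=M^2-m^2=\nu^2(b_m^2-t^2)$. The summand oscillates for $m<M$ and decays for $m>M$, and $h$ is the width of the transition.

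\medskip
\noindent\emph{Step 1. The terms with $m>M-h$.} We show that their absolute values add up to $O(\sqrt n)$. Write $m=M+j$. For $j\ge0$ we have $|q(t)|\ge mj$ and $mt^2\le h^3+j$. So Lemma \ref{wkb}(iii) gives
\begin{equation}\label{decay}
|y_{n,m}(t)|\lesssim\|y_{n,m}\|_\infty\,e^{-cj/h}
\end{equation}
with an absolute $c>0$. For $-h<j<0$ this is trivially true.

Suppose first that $b_m\ge t/2$, so that $p(t/b_m)=O(1)$. We claim that $\|y_{n,m}\|_\infty\lesssim\sqrt\nu/h$. If $h\le4$, this follows from \eqref{add}. Otherwise $M>27$ and $m\ge M/2$, so
$$m^2b_m\gtrsim M^2t\ge(Mt^2)^2\gtrsim h^6,$$
and Lemma \ref{wkb}(ii) applies. By \eqref{decay}, these terms contribute $O(\sqrt n)$.

Suppose now that $b_m<t/2$. Then $m^2-M^2>\frac34\nu^2t^2$, so $j\gtrsim\nu t^2$. Hence $h\lesssim1+j^{1/3}$, and $t^2/b_m^2\lesssim\nu t^2\lesssim j$. By \eqref{add} and \eqref{decay}, the term is $O(\sqrt n\,(1+j)e^{-c'j^{2/3}})$. These terms also contribute $O(\sqrt n)$.

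\medskip
\noindent\emph{Step 2. Reduction to exponential sums.} It remains to treat $0\le m\le M-h$. We may assume $M\ge h$, and then $h\le2M^{1/3}$. Now write $m=M-j$ with $j\ge h$, and $Q=\sqrt{M^2-m^2}$. We have $t<b$, $Q^2\ge Mj$ and $b\ge Q/M$. Consequently
\begin{equation}\label{range}
bQ\ge j\ge1,\qquad\frac{M^2t}{Q^3}\le\Big(\frac hj\Big)^{3/2}\le1.
\end{equation}
Since also $\ell\ge j$, Lemma \ref{wkb}(i) applies with an error $O(1/j+(h/j)^{3/2})$. The total contribution of the errors to $S$ is at most a constant times
$$\sqrt\nu\sum_j(Mj)^{-1/4}\Big(\frac1j+\Big(\frac hj\Big)^{3/2}\Big)\lesssim\sqrt\nu\,\big(1+M^{-1/4}h^{3/4}\big)\lesssim\sqrt n.$$

On $J$ the parity of $n-m$ is fixed, and $\epsilon_m$ is a constant multiple of $e^{i\pi m/2}$. Regard $b$, $Q$ and $\Theta$ as functions of a real variable $\mu\in[0,M]$ in place of $m$. We are left with two sums of the form
$$\sum_{m\in J,\ m\le M-h}A(m)\,e^{iF(m)},$$
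where
$$A=p(t/b)\sqrt{\nu/Q},\qquad F=\psi\pm\Theta+\mu\phi',\qquad\phi'\in\mathbb R.$$
Differentiating under the integral sign and using the first integral in \eqref{err}, we find
$$\Theta''=-\int_0^t\nu^2q^{-3/2}\,d\tau=-\frac t{b^2Q}.$$
Also $\psi''=\kappa/(\nu b^2)$. In terms of the increasing function $u=\nu t/Q$, this gives
\begin{equation}\label{key}
F''=\frac{\kappa\mp u}{\nu b^2},\qquad\frac tb=\frac u{\sqrt{1+u^2}}.
\end{equation}
The factors $p(t/b)$ and $\sqrt{\nu/Q}$ are both monotone in $\mu$. So on any interval, the total variation of $A$ is bounded by a constant times the product of the suprema of their absolute values.

\medskip
\noindent\emph{Step 3. The range $u\le2$.} Here $Q\asymp\nu b$. For dyadic numbers $B\lesssim1$ and $\delta\lesssim1$, consider the set where $B\le b<2B$ and $\delta\le|\kappa\mp u|<2\delta$. It consists of at most two intervals, of length $O(\nu B^2)$. On each of them
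$$|F''|\asymp\Gamma:=\frac\delta{\nu B^2}\lesssim1,$$
and \eqref{vdC} applies.

In cases (A) and (B), relations \eqref{vanish} and \eqref{key} give
$$|p(t/b)|\lesssim|\kappa-u|\le|\kappa\mp u|.$$
Thus the amplitude vanishes wherever $F''$ does, and $|A|\lesssim\delta B^{-1/2}$ on our intervals. Each interval contributes at most a constant times
$$\delta B^{-1/2}\,\Gamma^{-1/2}=\sqrt{\nu B\delta}.$$
The sum over dyadic $B$ and $\delta$ is $O(\sqrt n)$.

In case (C) we have $\delta\asymp u\asymp t/B$ and $|A|\lesssim B^{-1/2}$. The contribution is $O(B\sqrt{\nu/t})$, and the sum over $B$ is $O(\sqrt{n/t})$.

\medskip
\noindent\emph{Step 4. The range $u>2$.} Here $b\asymp t$ and $|A|\lesssim\sqrt{\nu/Q}$. As $\kappa<1$, the second derivative has constant sign and $|F''|\asymp1/(tQ)$, all the way up to $\mu=M$. Integrating,
\begin{equation}\label{drift}
|F'(\mu)-F'(M)|\asymp\frac1t\arcsin\frac QM\asymp\frac Q{tM}.
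\end{equation}
The right side is $O(1)$, because $Q\le\min(M,\nu t/2)$.

Divide the range into intervals on which $Q_0\le Q<2Q_0$, with $Q_0$ dyadic, and put $\Delta=Q_0/(tM)$. Such an interval has length $O(Q_0^2/M)$, and $tQ_0\gtrsim1$ by \eqref{range}. So \eqref{vdC} applies with $\Gamma=1/(tQ_0)$. It bounds the contribution of any one interval by a constant times
$$\sqrt{\nu/Q_0}\,\sqrt{tQ_0}\le\sqrt\nu.$$

Let $\theta=\dist(F'(M),\pi\mathbb Z)$, and let $C_1$ be a large absolute constant. We use the bound just obtained for the $O(1)$ intervals with $\Delta\ge1/C_1$ or $\theta/C_1\le\Delta\le C_1\theta$. On all other intervals, \eqref{drift} shows that $\dist(F',\pi\mathbb Z)\gtrsim\Delta$. By \eqref{KL}, such an interval contributes at most a constant times
$$\frac1\Delta\sqrt{\frac\nu{Q_0}}=\sqrt{\nu t}\,\Big(\frac{M^2t}{Q_0^3}\Big)^{1/2}.$$
By \eqref{range}, only values with $Q_0^3\gtrsim M^2t$ occur. The sum over dyadic $Q_0$ is therefore $O(\sqrt n)$.

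This proves Lemma \ref{sum}, and with it Theorems \ref{main} and \ref{local}.
\end{proof}

\end{document}
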